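\documentclass{article}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\CP}{\mathbb{C}P^\infty}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\MU}{MU\langle 6\rangle}

\begin{document}
\title{A short proof of the \(K(2)\)-local splittings of\\
finite extensions of \(\MU\) and \(MString\)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a new proof of Tokic's theorem that, \(K(2)\)-locally at the prime \(2\), the spectrum \(E^{hH}\otimes MString\) is a sum of shifts of \(TMF_0(3)\) for a subgroup \(H\) of index \(4\) in the Morava stabilizer group.
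This includes the identification of the summand coming from \(TMF\oplus\Sigma^{16}TMF_0(3)\), the unital section of the string orientation, and the companion result for \(\MU\).
The proof rests on elements of trace one in Morava \(K\)-homology, which are read off from one multinomial coefficient.
It uses no earlier splitting theorem and no machine calculation.
\end{abstract}

\section*{Introduction}
Anderson, Brown, and Peterson \cite{ABP} decomposed \(MSpin\) at the prime \(2\) using monomials in the \(KO\)-Pontryagin classes.
One hopes for a similar decomposition of \(MString\), beginning with the orientation \(\tau_W:MString\to TMF\) of Ando, Hopkins, and Rezk \cite{AHR} and continuing with a summand related to \(\Sigma^{16}TMF_0(3)\), see \cite[\S7]{MR}.
In the \(K(2)\)-local category, Laures and Schuster \cite{LS} split \(MString\) into Morava \(E\)-theories after tensoring with a periodic form of Ravenel's spectrum \(T(2)\).
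Tokic \cite{Tok} showed that a finite extension of the sphere suffices, and proved the two theorems below.

All spectra are \(K(2)\)-localized at \(2\), and \(E\) is the Morava \(E\)-theory of the curve \(y^2+y=x^3\) over \(\F_4\).
The subgroups of the stabilizer group \(\G\) which appear are recalled in \S\ref{sec:group}.

\begin{theoremalph}[Tokic]\label{thmA}
There is a map \(D:\MU\to\bigoplus_I E\) whose \(E^{hF_{3/2}}\)-linear extension
\[E^{hF_{3/2}}\otimes\MU\longrightarrow\bigoplus_I E\]
is an equivalence.
One component of \(D\) is the sigma orientation \(\tau_\sigma\), and all others vanish on the unit.
\end{theoremalph}

\begin{theoremalph}[Tokic]\label{thmB}
Let \(H=\langle F_{3/2},\alpha,-1,\omega,\sigma\rangle\subset\G\).
There is a map
\[Q:BSpin_+\longrightarrow\bigoplus_{j\in J}\Sigma^{n_j}TMF_0(3),\qquad n_j\in\{0,16,32\},\]
such that the \(E^{hH}\)-linear extension of \(\tau_W\,pr^*Q\) is an equivalence
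\[E^{hH}\otimes MString\xrightarrow{\ \sim\ }\bigoplus_{j\in J}\Sigma^{n_j}TMF_0(3).\]
Moreover, let \(p=\pi_4/\Delta^6\in TMF_0(3)^{16}BSpin\).
Then \(Q\) can be chosen so that five of the summands are \(E^{hH}\)-linearly identified with \(E^{hH}\otimes(TMF\oplus\Sigma^{16}TMF_0(3))\), and the projection to them is
\[\mathrm{id}\otimes(\tau_W,\ \tau_W\,pr^*p):E^{hH}\otimes MString\longrightarrow E^{hH}\otimes\bigl(TMF\oplus\Sigma^{16}TMF_0(3)\bigr).\]
This map has an \(E^{hH}\)-linear section whose restriction to \(E^{hH}\otimes TMF\) is unital.
\end{theoremalph}

The proof in \cite{Tok} has three main parts.
Cofreeness of the \(K\)-homology comes from the splittings of Hovey--Ravenel \cite{HR} and Hovey--Sadofsky \cite{HSa}, from Beaudry's formulas for the action on \(E_*\) \cite{Bea}, and from a Milnor--Moore theorem for pointed coalgebras.
The splitting is then descended to \(H\) through a chain of subgroups.
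Finally, the summand belonging to \(p\) is found by computing cannibalistic classes with a computer, using real cubical structures, and solving for invariants.

We replace these parts by the following three observations.
\begin{enumerate}
\item For \(n\geq3\) the coefficient of \(z_1z_2^2z_3^{2^n-4}\) in \((z_1+z_2+z_3)^{2^n-1}\) is odd.
This gives a class in \(K_0\MU\) on which \(F_{n/2}\) acts by translations.
Simple polynomials in these classes have trace one, and cofreeness follows at once.
\item As in the spin case, the projections can be chosen among the monomials in the Pontryagin classes, up to congruence and with four exceptions.
These monomials are already defined over \(TMF_0(3)\), so there is nothing to descend.
\item The same elements of trace one show that the invariants are dense for the topology defined by the augmentation ideal.
So no invariant has to be computed, and the statement about \(p\) comes down to the linear independence of the rational functions \(1\) and \((x+b)^{-4}\), \(b\in\F_4\).
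\end{enumerate}

Several ideas are taken from earlier work.
Splitting the spectrum by means of a retraction onto the invariants in \(K\)-homology is the strategy of \cite{LS} and \cite{Tok}.
Viewing \(K_0MString\) as functions on \(\Z_2^\times\) with values in \(K_0BSpin\), and detecting the summand by the \(Q_8\)-translates of \(p\), are ideas of Tokic; we prove the parts we need.
The bundle used in (1) is that of Ando, Hopkins, and Strickland \cite{AHS}.
The use of elements of trace one goes back to Higman's criterion \cite{Hig} and to the Galois theory of commutative rings \cite{CHR}.
Our external inputs are standard facts about fixed points of \(E\) and the characteristic classes of Laures and Olbermann, stated in Theorems \ref{thm:fixed} and \ref{thm:classes}.
The proof in \cite{Tok} relies on these as well.

\subsection*{Notation and Conventions}
Sums and tensor products of spectra are formed \(K(2)\)-locally.
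We have \(E_*=\W[\![u_1]\!][u^{\pm1}]\) with \(\W=W(\F_4)\) and \(|u|=-2\), and we put \(\mm=(2,u_1)\) and \(K=E/\mm\).
We call \(X\) \emph{even} if \(K_*X\) vanishes in odd degrees.
In that case \(E^\vee_*X\) is pro-free \cite[Prop.~8.4]{HSt}, so that
\[K_0X=E_0^\vee X/\mm\qquad\text{and}\qquad K^0X=E^0X/\mm=\mathrm{Hom}(K_0X,\F_4).\]
The action of \(\G\) on \(K_0X\) is discrete, and the Kronecker pairing is equivariant.

We identify each \(K_{2k}\) with \(\F_4\) by setting \(u=1\).
Thus every class \(f\) of even degree in the cohomology of \(X\), with coefficients in \(E\) or in a fixed point spectrum of \(E\), gives a functional \(\langle-,f\rangle:K_0X\to\F_4\).
Two classes are \emph{congruent} if their functionals agree.
We write \(C(-,-)\) for locally constant functions.

For a \(TMF\)-module \(Y\) and a map \(q:BSpin_+\to Y\), the map \(\tau_W\,pr^*q:MString\to Y\) is formed with the Thom diagonal and the projection \(pr:BString\to BSpin\).
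This construction is natural for \(TMF\)-linear maps in \(Y\).

\subsection*{Outline}
In \S\ref{sec:morava} we fix the groups and give a criterion for a map to be an equivalence.
In \S\ref{sec:action} we collect what we need about the action on \(K_0\MU\) and \(K_0MString\).
The elements of trace one are constructed in \S\ref{sec:trace}, where we also prove Theorem \ref{thmA}.
Theorem \ref{thmB} is proved in \S\ref{sec:last}.
Appendix \ref{sec:sums} contains a lemma on maps into infinite sums.

\section{The stabilizer group and fixed points of \(E\)}\label{sec:morava}
\subsection{Some subgroups}\label{sec:group}
We refer to \cite{Bea} and \cite[\S\S2--3]{LO18} for the standard facts in this subsection.
The theory \(E\) carries the curve \(y^2+3u_1xy+(u_1^3-1)y=x^3\) with coordinate \(z=-x/y\).
Let \(F\) be its formal group law modulo \(\mm\), and let \(\zeta\in\W\) be a primitive cube root of unity.
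The ring \(\mathrm{End}(F)\) is \(\W\oplus\W\varpi\), where \(\varpi(z)=z^2\), \(\varpi^2=-2\), and \(\varpi a=\bar a\varpi\).
We have \(\Sg=\mathrm{End}(F)^\times\) and \(\G=\Sg\rtimes\langle\sigma\rangle\), with \(\sigma\) the Galois involution.
The determinant on \(\Sg\) is \(\det(a+b\varpi)=a\bar a+2b\bar b\).

The open normal subgroups \(F_{n/2}=1+\varpi^n\mathrm{End}(F)\) form a neighborhood basis of \(1\).
An element \(g\in F_{n/2}\) is a power series
\[g(z)=z+\ell_n(g)z^{2^n}+\text{higher terms},\]
and \(\ell_n\) induces an isomorphism \(F_{n/2}/F_{(n+1)/2}\cong\F_4\).
The pro-\(2\) group \(F_{1/2}\) acts trivially on \(K_*\).

Write \(\omega\) for \(\zeta\) regarded as an element of \(\Sg\).
The automorphisms of the curve, together with \(\sigma\), form the subgroup \(G_{48}=Q_8\rtimes\langle\omega,\sigma\rangle\).
Here \(\omega\) permutes \(i,j,k\in Q_8\) cyclically by conjugation, and \(\sigma i\sigma=i^{-1}\).
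The group \(Q_8/\{\pm1\}\) maps isomorphically to \(F_{1/2}/F_{2/2}\), and it acts on the Weierstrass coordinate by the four translations \(x\mapsto x+b\), \(b\in\F_4\).

Let \(\alpha=(1-2\zeta)/\sqrt{-7}\), where \(\sqrt{-7}\equiv1\) mod \(4\), and put
\[U=F_{3/2},\qquad P=U\sqcup\alpha U,\qquad B=\langle-1,\omega,\sigma\rangle.\]
Since \(\alpha^2\in U\), the set \(P\) is a pro-\(2\) group.
We have \(\det\alpha=-1\), and \(\det U=1+4\Z_2\) because the norm \(1+4\W\to1+4\Z_2\) is onto.
Hence \(\det P=\Z_2^\times\).
As \(\ell_2(\alpha)=\zeta\) and \(\ell_2(-1)=1\), we have \(F_{2/2}=P\times\{\pm1\}\).
It follows that \(H=F_{2/2}\rtimes\langle\omega,\sigma\rangle\) and that multiplication gives bijections
\begin{equation}\label{eq:decomp}
P\times B\xrightarrow{\ \sim\ }H,\qquad P\times G_{48}\xrightarrow{\ \sim\ }\G.
\end{equation}

\subsection{Recognizing equivalences}
We write \(\psi^g:E\to E\) for the action of \(g\in\G\), and \(\iota\) for the map from a fixed point spectrum to \(E\).

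\begin{theorem}\label{thm:fixed}\
\begin{enumerate}
\item \textup{\cite[Thm.~2]{DH}} For a closed subgroup \(C\subset\G\), the map \(m\mapsto(gC\mapsto\langle m,\psi^g\iota\rangle)\) is an isomorphism \(K_*E^{hC}\cong C(\G/C,K_*)\).
\item \textup{\cite[Thm.~5.4.4, Props.~5.4.9, 6.2.1]{Rog}} If \(C\) is finite, then \(E\) is faithful and dualizable as a \(K(2)\)-local \(E^{hC}\)-module.
\item \textup{\cite[Thm.~2.1]{LO18}, \cite{MR}} We have \(TMF=E^{hG_{48}}\) and \(TMF_0(3)=E^{hB}\), and \(\Delta^2\) lifts to a unit in \(\pi_{48}TMF_0(3)\).
\end{enumerate}
\end{theorem}

From now on we abbreviate \(T=TMF_0(3)\) and \(R=E^{hH}\).
We use \(\Delta^2\), which is congruent to \(1\), to identify any shift \(\Sigma^{16k}T\) with one of \(T\), \(\Sigma^{16}T\), \(\Sigma^{32}T\).

\begin{lemma}\label{lem:criterion}
Let \((\Gamma,C)\) be \((U,1)\) or \((P,B)\), so that \(\Gamma C\) is \(U\) or \(H\).
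Let \(X\) be even and let \(f:X\to\bigoplus_j\Sigma^{n_j}E^{hC}\) be a map, with all \(n_j\) even.
Put \(\Lambda=\bigoplus_j\F_4\) and \(\lambda=(\langle-,f_j\rangle)_j:K_0X\to\Lambda\).
If
\[\widetilde\lambda:K_0X\longrightarrow C(\Gamma,\Lambda),\qquad m\longmapsto\bigl(g\mapsto\lambda(g^{-1}m)\bigr)\]
is bijective, then the linear extension \(E^{h\Gamma C}\otimes X\to\bigoplus_j\Sigma^{n_j}E^{hC}\) of \(f\) is an equivalence.
\end{lemma}
\begin{proof}
Both sides are even, and on \(K_0\) the extension induces a map
\[C(\G/\Gamma C,\F_4)\otimes K_0X\longrightarrow\bigoplus_jC(\G/C,K_{-n_j}).\]
It is linear over \(C(\G/\Gamma C,\F_4)\), so it is a sum of maps indexed by the cosets of \(\Gamma C\).
It is also \(\G\)-equivariant, and \(\G\) permutes these cosets transitively.
So it suffices to consider the trivial coset.
There \(\Gamma C/C\cong\Gamma\), and the map sends \(m\) to the functions \(g\mapsto\langle m,g.f_j\rangle\) on \(\Gamma\).
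As \(\Gamma\) acts trivially on \(K_*\), this is \(\widetilde\lambda\).
\end{proof}

\section{The action on \(K_0\MU\) and \(K_0MString\)}\label{sec:action}
\subsection{A leading term}
The spectrum \(\MU\) is even by \cite{AHS}.

\begin{proposition}\label{prop:translation}
For each \(n\geq3\) there is a class \(c_n\in K_0\MU\) such that
\[g.c_n=c_n+\ell_n(g)\qquad\text{for all }g\in F_{n/2}.\]
\end{proposition}
\begin{proof}
The virtual bundle \((L_1-1)(L_2-1)(L_3-1)\) over \((\CP)^3\) is a product of three classes in \(ku^2\), so it lifts to \(BU\langle6\rangle\).
Its Thom spectrum \(Y\) therefore maps to \(\MU\), by a map which is the unit on the bottom cell.
We have \(K^0Y=\F_4[\![z_1,z_2,z_3]\!]\tau\), where \(\tau\) is the Thom class given by the coordinate \(z\).
Pairing \(f\tau\) with the bottom cell gives \(f(0)\).

Let \(g\in F_{n/2}\), and put \(d=2^n-1\) and \(a=\ell_n(g)\).
The element \(g\) sends the Euler class \(z\) of a line bundle to \(g(z)\).
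So it multiplies the Thom class of that bundle by \(h(z)=g(z)/z=1+az^d+\dots\).
Thom classes are multiplicative, so
\[\frac{g.\tau}{\tau}=\frac{h(z_1+_Fz_2+_Fz_3)\prod_sh(z_s)}{\prod_{s<t}h(z_s+_Fz_t)}\equiv1+aC_d\]
modulo terms of degree greater than \(d\), where
\[C_d=(z_1+z_2+z_3)^d+\sum_{s<t}(z_s+z_t)^d+\sum_sz_s^d.\]
Since \(g(z)\equiv z\) modulo such terms, we obtain \(g.(f\tau)\equiv(f+af(0)C_d)\tau\) for every \(f\).

The monomial \(z_1z_2^2z_3^{d-3}\) involves all three variables, because \(n\geq3\).
Its coefficient in \(C_d\) is therefore the multinomial coefficient \(\binom{d}{1,\,2,\,2^n-4}\).
This is odd, since \(1\), \(2\), and \(2^n-4\) have disjoint binary digits.
Let \(c\in K_0Y\) be the class which extracts the coefficient of this monomial.
Then
\[\langle g^{-1}c,f\tau\rangle=\langle c,g.(f\tau)\rangle=\langle c,f\tau\rangle+af(0).\]
As \(\ell_n(g^{-1})=\ell_n(g)\), the image of \(c\) in \(K_0\MU\) has the required property.
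\end{proof}

\subsection{Characteristic classes and the determinant}
Let \(\kappa:K(\Z,3)\to BString\) be the fiber of \(pr\).
The universal bundle is trivial over it, so we also get a map \(\kappa':K(\Z,3)_+\to MString\) of Thom spectra.
The following results are quoted with coefficients extended from \(TMF_1(3)\) to \(E\), which is a finite free module over it.

\begin{theorem}\label{thm:classes}\
\begin{enumerate}
\item \textup{\cite{KLW}} The spaces \(BSpin\) and \(BString\) are even, and \(pr_*:K_0BString\to K_0BSpin\) is onto.
\item \textup{\cite[Thm.~1.2]{Lau}, \cite[Thm.~1.1, \S2]{LO16}} We have \(E^*BSpin=E^*[\![p_1,p_2,\dots]\!]\) with \(p_k\in E^{4k}BSpin\).
The total class \(1+\sum p_kt^k\) is multiplicative.
On the maximal torus of \(Spin(2m)\) it is \(\prod_s(1-tx_s\bar x_s)\), where \(x_s,\bar x_s\) are the Chern classes of the standard line bundles of \(SO(2)^m\) and of their conjugates.
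There are reduced classes \(\pi_k\in T^{-32k}BSpin\) lifting \(v_2^{6k}p_k\); in particular \(\pi_k\) is congruent to \(p_k\).
\item \textup{\cite[Thm.~1.2]{LO16}} There is a multiplicative class \(r\in E^0BString\) such that \(E^*BString=E^*BSpin[\![r-1]\!]\).
\item \textup{\cite[\S2, Thm.~3.1]{LO18}} The class \(r_K=\kappa'^*\tau_W\) satisfies
\[E^*K(\Z,3)=E^*[\![r_K-1]\!],\qquad\kappa^*r=r_K^2,\qquad g.r_K=r_K^{\det g}\quad(g\in\Sg).\]
\end{enumerate}
\end{theorem}

The power series in (2) converge in the sense that a homology class pairs to zero with almost all monomials.
So pairing with the monomials \(\mu\) in the \(\pi_k\) gives an embedding
\begin{equation}\label{eq:monomials}
K_0BSpin\hookrightarrow\bigoplus_\mu\F_4.
\end{equation}
Define \(\rho:K_0MString\to K_0BSpin\) by \(\langle\rho(m),q\rangle=\langle m,\tau_W\,pr^*q\rangle\).
This is the Thom isomorphism followed by \(pr_*\), so it is a surjective ring map.

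\begin{proposition}\label{prop:det}\
\begin{enumerate}
\item There is a \(U\)-invariant class \(e\in K_0MString\) with \(e+\alpha.e=1\) and \(\langle\alpha.e,\tau_W\rangle=0\).
\item The map \(\rho\) is injective on \((K_0MString)^P\).
\end{enumerate}
\end{proposition}
\begin{proof}
For \(n\geq0\) define \(\rho_n:K_0MString\to K_0BSpin\) by \(\langle\rho_n(m),q\rangle=\langle m,\tau_Wr^npr^*q\rangle\), so that \(\rho_0=\rho\).
These are ring maps, since \(\tau_W\) and \(r\) are multiplicative.
Each \(m\) comes from a finite skeleton of \(BString\), and there \(r-1\) is nilpotent.
Using Theorem \ref{thm:classes}(3) and the congruence \(r^{2^k}\equiv1+(r-1)^{2^k}\), we get:
\begin{itemize}
\item[(a)] if \(\rho_n(m)=0\) for all \(n\), then \(m=0\);
\item[(b)] for each \(m\) there is a \(k\) such that \(\rho_n(m)\) depends only on \(n\) modulo \(2^k\).
\end{itemize}
Pairing with the powers \(r_K^s\), \(s\in\Z_2\), identifies \(K_0K(\Z,3)\) with \(C(\Z_2,\F_4)\).
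Indeed, the basis dual to the \((r_K-1)^k\) goes to the basis of binomial coefficients \(\binom sk\).
For an open and closed set \(O\subset\Z_2\), let \([O]\in K_0MString\) be the image under \(\kappa'\) of its characteristic function \(1_O\).
Since \(pr\circ\kappa\) is null, Theorem \ref{thm:classes}(4) gives
\[\rho_n[O]=1_O(2n+1),\qquad g.[O]=[\det(g)O]\quad(g\in\Sg).\]

For (1) take \(e=[1+4\Z_2]\).
It is fixed by \(U\), and \(\alpha.e=[-1+4\Z_2]\).
Hence \(\rho_0(\alpha.e)=0\).
Also \(\rho_n(e+\alpha.e)=1\) for all \(n\), so \(e+\alpha.e=1\) by (a).

For (2) let \(m\) be \(P\)-invariant with \(\rho_0(m)=0\).
Choose \(k\) as in (b) and let \(O=1+2^{k+1}\Z_2\).
Then \(\rho_n([O]m)=0\) for all \(n\), so \([O]m=0\) by (a).
Given \(n\), choose \(g\in P\) with \(\det g=2n+1\).
Acting by \(g\) gives \([(2n+1)O]\,m=0\), and applying \(\rho_n\) gives \(\rho_n(m)=0\).
So \(m=0\) by (a).
\end{proof}

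\section{Elements of trace one}\label{sec:trace}
In this section \((M,\Gamma)\) is either \((K_0\MU,U)\) or \((K_0MString,P)\).
We let \(\epsilon:M\to\F_4\) be the ring map given by pairing with \(\tau_\sigma\) or \(\tau_W\), respectively.

\begin{proposition}\label{prop:theta}
For every \(n\geq3\) there is an \(F_{n/2}\)-invariant class \(\theta_n\in M\) such that
\[\sum_{g\in\Gamma/F_{n/2}}g.\theta_n=1\qquad\text{and}\qquad\epsilon(g.\theta_n)=0\ \text{ for all }g\in\Gamma\setminus F_{n/2}.\]
\end{proposition}
\begin{proof}
Take \(\theta_3=1\) for \(\MU\), and \(\theta_3=e\) from Proposition \ref{prop:det} for \(MString\).
Regard the \(c_n\) of Proposition \ref{prop:translation} as elements of \(M\), using the map \(\MU\to MString\) in the second case.
After subtracting constants we may assume \(\epsilon(c_n)=0\).
Put
\[\theta_{n+1}=\theta_n\,(1+c_n^3).\]
This class is \(F_{(n+1)/2}\)-invariant.
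The identity \(\sum_{a\in\F_4}(1+(c+a)^3)=1\) in \(\F_4[c]\) shows that its sum over \(F_{n/2}/F_{(n+1)/2}\) is \(\theta_n\).
This proves the first equation by induction.
If \(g\notin F_{n/2}\), then \(\epsilon(g.\theta_n)=0\).
If \(g\in F_{n/2}\setminus F_{(n+1)/2}\), then \(\epsilon(g.(1+c_n^3))=1+\ell_n(g)^3=0\).
This proves the second.
\end{proof}

The first consequence takes the place of the Milnor--Moore theorem.

\begin{proposition}\label{prop:cofree}
Let \(\lambda:M\to\Lambda\) be an \(\F_4\)-linear map which restricts to an isomorphism \(M^\Gamma\cong\Lambda\).
Then \(\widetilde\lambda:M\to C(\Gamma,\Lambda)\), \(m\mapsto(g\mapsto\lambda(g^{-1}m))\), is bijective.
\end{proposition}
\begin{proof}
Both sides are discrete, so it suffices to consider \(\widetilde\lambda:M^V\to C(\Gamma/V,\Lambda)\) for \(V=F_{n/2}\), \(n\geq3\).
This is a map of representations of the finite \(2\)-group \(\Gamma/V\), and it is bijective on invariants.
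A nonzero representation of this group over \(\F_4\) has nonzero invariants, so the kernel vanishes.

The embedding \(m\mapsto(g\mapsto g^{-1}m)\) of \(M^V\) into the coinduced representation \(C(\Gamma/V,M^V)\) has the equivariant retraction \(f\mapsto\sum_gg.(\theta_nf(g))\).
So \(M^V\) is an injective representation, and its image under \(\widetilde\lambda\) has an equivariant complement.
The complement has no nonzero invariants, so it vanishes too.
\end{proof}

The second consequence supplies invariants without computing them.

\begin{proposition}\label{prop:dense}
Let \(\mathfrak a=\ker\epsilon\).
Then \(M^\Gamma\to M/\mathfrak a^{2^k}\) is surjective for every \(k\).
\end{proposition}
\begin{proof}
Given \(m\in M\), choose \(n\geq3\) such that \(F_{n/2}\) fixes \(m\), and consider the invariant
\[\sum_{g\in\Gamma/F_{n/2}}(g.\theta_n)^{2^k}\,(g.m).\]
For the nontrivial cosets we have \(g.\theta_n\in\mathfrak a\), and therefore also \(\theta_n-1\in\mathfrak a\).
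In characteristic \(2\) this gives \(\theta_n^{2^k}-1\in\mathfrak a^{2^k}\).
So the invariant equals \(m\) modulo \(\mathfrak a^{2^k}\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let \(M=K_0\MU\) and let \(X\) be the cofiber of the unit of \(\MU\).
Then \(X\) is even and \(K_0X=M/\F_4\).
Choose a linear retraction \(\lambda'\) of \(M/\F_4\) onto \(M^U/\F_4\), and a basis of the latter.
Each coordinate of \(\lambda'\) is the functional of a class in \(E^0X\).
By Lemma \ref{lem:sums} there is a map \(D':X\to\bigoplus E\) whose components have these functionals.
Let \(D=(\tau_\sigma,D')\).
The associated map \(\lambda=(\epsilon,\lambda')\) is an isomorphism on \(M^U\), since \(\epsilon(1)=1\).
Now apply Proposition \ref{prop:cofree} and Lemma \ref{lem:criterion}.
\end{proof}

\section{The splitting of \(MString\)}\label{sec:last}
\subsection{The first five projections}
We first fix the decomposition of \(R\otimes(TMF\oplus\Sigma^{16}T)\) which appears in Theorem \ref{thmB}.

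\begin{lemma}\label{lem:four}
The \(R\)-linear extension \(R\otimes TMF\to T\) of the map \(TMF\to T\) is an equivalence.
There are \(TMF\)-linear maps \(\varphi_k:T\to\Sigma^{-16k}T\), \(0\leq k\leq3\), such that
\begin{enumerate}
\item the functionals of the \(\iota\varphi_k\) and those of the \(\psi^v\iota\), \(v\in Q_8/\{\pm1\}\), are related by an invertible matrix over \(\F_4\);
\item the \(R\)-linear extension \(R\otimes T\to\bigoplus_{k=0}^3\Sigma^{-16k}T\) is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{lem:criterion}, as \(P\to\G/G_{48}\) is bijective by \eqref{eq:decomp}.

Let \(B'=\langle-1,\sigma\rangle\) and \(T'=E^{hB'}\).
The discriminant \(\Delta=27(u_1^3-1)^3u^{-12}\) is the cube of the \(B'\)-invariant unit \(\delta=3(u_1^3-1)u^{-4}\).
In the homotopy fixed point spectral sequence for \(T'\), the unit \(\Delta^2\) is a permanent cycle.
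Inductively, \(0=d_s(\Delta^2)=3\delta^4d_s(\delta^2)\) shows that \(\delta^2\) is one too.
So \(\delta^2\) lifts to a class \(w\in\pi_{16}T'\).
Modulo \(\mm\) we have \(\delta^2\equiv u^{-8}\), on which \(\omega\) acts by a primitive cube root of unity \(\xi\).

Since \(i^{-1}\sigma i=-\sigma\), we have \(B'\subset iBi^{-1}\).
Hence \(\psi^i\) induces a \(TMF\)-linear map \(T\to T'\).
Let \(\varphi_0\) be the identity, and for \(k=1,2,3\) let \(\varphi_k\) be the composite
\[T\xrightarrow{\ \psi^i\ }T'\xrightarrow{\ w^k\ }\Sigma^{-16k}T'\xrightarrow{\ \mathrm{tr}\ }\Sigma^{-16k}T,\]
where \(\mathrm{tr}\) is the transfer for \(B'\subset B\).
We have \(\iota\circ\mathrm{tr}=\sum_{l=0}^2\psi^{\omega^l}\iota\).
So \(\iota\varphi_k\) has the same functional as \(\sum_{l=0}^2\xi^{lk}\psi^{v_l}\iota\), where \(v_l=\omega^li\omega^{-l}\).
The \(v_l\) represent the three nontrivial elements of \(Q_8/\{\pm1\}\), and the matrix \((\xi^{lk})\) is invertible.
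This proves (1).

By (1), the map \(\widetilde\lambda\) of Lemma \ref{lem:criterion} for \(X=T\) is, up to an invertible matrix,
\[C(\G/B,\F_4)\longrightarrow C(P,\F_4)^4,\qquad m\longmapsto\bigl(g\mapsto m(gvB)\bigr)_{v\in Q_8/\{\pm1\}}.\]
This is bijective by \eqref{eq:decomp}, which proves (2).
\end{proof}

Let \(Q_0,\dots,Q_4\) be the classes \(1,\varphi_0p,\dots,\varphi_3p\) in \(T^*BSpin\).
Their degrees are multiples of \(16\), and all but \(Q_0\) are reduced.

\begin{proposition}\label{prop:independent}
The functionals of \(Q_0,\dots,Q_4\) are linearly independent on \(\rho\bigl((K_0MString)^P\bigr)\).
\end{proposition}
\begin{proof}
The class \(p\) is congruent to \(p_4\).
By Lemma \ref{lem:four}(1) we may therefore replace the \(Q_j\) by the five classes \(1\) and \(v.p_4\), \(v\in Q_8/\{\pm1\}\).

First we show that these are independent in \(K^0BSpin\).
Evaluate them on the spin bundle \(L^{\oplus4}\) over \(\CP\).
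On the curve \(y^2+y=x^3\), inversion sends \(z=x/y\) to \(\bar z=x/(y+1)\), so \(z\bar z=1/x\).
By Theorem \ref{thm:classes}(2), \(p_4\) restricts to \((z\bar z)^4=x^{-4}\).
The five classes thus restrict to the elements
\[1\quad\text{and}\quad(x+b)^{-4},\ b\in\F_4,\]
of \(\F_4(x)\subset\F_4(\!(z)\!)\).
These have distinct poles, so they are linearly independent.

Let \(\mathfrak b\subset K_0BSpin\) be the augmentation ideal.
Pairing with the total Pontryagin class is a ring map \(K_0BSpin\to\F_4[\![t]\!]\) which sends \(\mathfrak b\) into \((t)\).
So \(p_4\) annihilates \(\mathfrak b^5\).
As \(\mathfrak b\) is \(Q_8\)-invariant, all five functionals factor through \(K_0BSpin/\mathfrak b^8\).
Finally, \(\rho\) is a surjective ring map with \(\rho(\mathfrak a)\subset\mathfrak b\).
By Proposition \ref{prop:dense}, \((K_0MString)^P\) therefore surjects onto \(K_0BSpin/\mathfrak b^8\).
\end{proof}

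\subsection{The remaining projections}
\begin{proof}[Proof of Theorem \ref{thmB}]
Let \(M=K_0MString\) and \(N_1=\rho(M^P)\).
By Proposition \ref{prop:independent}, pairing with \(Q_0,\dots,Q_4\) gives a surjection \(N_1\to\F_4^5\).
Let \(N_2\) be its kernel, regarded as a subspace of \(\bigoplus_\mu\F_4\) through \eqref{eq:monomials}.
Choose a maximal set of standard basis vectors whose span meets \(N_2\) trivially, and let \(J'\) be the set of the remaining monomials.
By maximality that span is a complement of \(N_2\), so the projection
\[N_2\longrightarrow\bigoplus_{\mu\in J'}\F_4\]
is an isomorphism.
The monomial \(1=Q_0\) vanishes on \(N_2\), so it is not in \(J'\).
Hence all \(\mu\in J'\) are reduced classes.

Multiply each \(\mu\in J'\) by a power of \(\Delta^2\) to place it in a degree \(n_\mu\in\{0,16,32\}\), and do the same for \(Q_1,\dots,Q_4\).
Lemma \ref{lem:sums}, applied to the reduced suspension spectrum of \(BSpin\), gives a pointed map
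\[Q':BSpin\longrightarrow Z=\bigoplus_{\mu\in J'}\Sigma^{n_\mu}T\]
whose components are congruent to the \(\mu\).
Put \(Q=(Q_0,\dots,Q_4,Q')\).

By construction, pairing with the components of \(Q\) is an isomorphism from \(N_1\) to \(\Lambda=\F_4^5\oplus\bigoplus_{J'}\F_4\).
The map \(\lambda:M\to\Lambda\) associated to \(\tau_W\,pr^*Q\) is this pairing precomposed with \(\rho\).
By Proposition \ref{prop:det}(2) it restricts to an isomorphism \(M^P\cong\Lambda\).
Proposition \ref{prop:cofree} and Lemma \ref{lem:criterion} now show that the \(R\)-linear extension of \(\tau_W\,pr^*Q\) is an equivalence.

Let \(Y=TMF\oplus\Sigma^{16}T\).
Lemma \ref{lem:four} identifies the first five summands of the target with \(R\otimes Y\).
Since the \(\varphi_k\) are \(TMF\)-linear, we have \(\tau_W\,pr^*(\varphi_kp)=\varphi_k\circ(\tau_W\,pr^*p)\).
So the equivalence takes the form
\[\Phi:R\otimes MString\xrightarrow{\ \sim\ }(R\otimes Y)\oplus Z,\]
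with first component \(\mathrm{id}\otimes(\tau_W,\tau_W\,pr^*p)\).
The restriction of \(\Phi^{-1}\) to \(R\otimes Y\) is an \(R\)-linear section of this component.
Because \(p\) and \(Q'\) are reduced, \(\Phi\) sends the unit of \(R\otimes MString\) to the unit of the summand \(R\otimes TMF\).
The section is therefore unital on that summand.
\end{proof}

\appendix
\section{Maps into infinite sums}\label{sec:sums}
The following lemma adapts the splitting of sums off products in \cite[Prop.~A.13]{HSt} to fixed point spectra.

\begin{lemma}\label{lem:sums}
Let \(A=E^{hC}\) for a finite subgroup \(C\subset\G\), and let \(X\) be even.
Let \(f_j\in A^{n_j}X\), \(j\in J\), be classes whose degrees take finitely many even values.
Suppose that each element of \(K_0X\) pairs to zero with almost all \(f_j\).
Then there is a map \(X\to\bigoplus_J\Sigma^{n_j}A\) whose components are congruent to the \(f_j\).
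\end{lemma}
\begin{proof}
Treating each degree separately and shifting \(X\), we may assume that all \(n_j=0\).
By Theorem \ref{thm:fixed}(2), the functor \(K\otimes_A-=(E\otimes_A-)/(2,u_1)\) on \(K(2)\)-local \(A\)-modules preserves sums and products and detects equivalences.

Choose a set \(S\subset\Z^J\) which contains the standard unit vectors and maps bijectively to a basis of \(\F_2^J\).
Its elements give classes in \(\pi_0\prod_JA\), and so an \(A\)-linear map \(\bigoplus_SA\to\prod_JA\).
After applying \(K\otimes_A-\), this induces the isomorphism \(\bigoplus_SK_*\to\prod_JK_*\).
So it is an equivalence.
Inverting it and projecting to the summands indexed by the unit vectors, we obtain an \(A\)-linear retraction \(\beta:\prod_JA\to\bigoplus_JA\).

Consider the composite \(\beta\circ(f_j)_j:X\to\bigoplus_JA\).
The functionals of its components are obtained by extending \(A\)-linearly and applying \(\pi_0(K\otimes_A-)\).
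This yields
\[K_0X\xrightarrow{\ (\langle-,f_j\rangle)_j\ }\prod_J\F_4\longrightarrow\bigoplus_J\F_4.\]
The first map lands in the direct sum by assumption, and the second is the identity on the direct sum.
\end{proof}

\end{document}
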